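# Nondegenerate solutions of maximal rank, and solutions without symmetry, for the Yamabe equation in every dimension

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $n\ge3$, $p=\frac{n+2}{n-2}$ and $\gamma=\frac{n(n-2)}4$. We consider
$$-\Delta Q=\gamma|Q|^{p-1}Q,\qquad Q\in\mathcal D^{1,2}(\mathbb R^n).\tag{1.1}$$
The Möbius group acts on solutions by $\Phi_*Q=|\det D\Phi|^{\frac{n-2}{2n}}Q\circ\Phi$. The positive solutions form the orbit of the bubble $U=(2/(1+|y|^2))^{\frac{n-2}2}$.

The *rank* of $Q$ is the dimension of its orbit. It is *maximal* if it equals $\frac{(n+1)(n+2)}2$. Following Duyckaerts, Kenig and Merle [4], $Q$ is *nondegenerate* if the kernel of $\Delta+\gamma p|Q|^{p-1}$ in $\mathcal D^{1,2}$ is the tangent space of the orbit.

**Previous results.**

- Del Pino, Musso, Pacard and Pistoia [2, 3] built solutions from a positive bubble and symmetric rings of negative bubbles. Musso and Wei [10] proved nondegeneracy for one-ring solutions, whose rank is $3n$.
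- Medina, Musso and Wei [9] found nondegenerate solutions of rank $5n-5$ for $n\ge4$. This rank is maximal for $n=4$.
- Medina and Musso [8] found solutions of rank $4n-2$, which is maximal for $n=3$. Li and Sun [6] found a second such family.
- Liu and Sun [7] proved that these last two families are nondegenerate for $n\ge4$, where their rank is not maximal. They defer $n=3$ to a forthcoming paper.
- Neves and Pistoia [11] obtained nondegenerate $O(k)\times O(k)$-invariant solutions in large odd dimensions.

Constructions of maximal rank for $n\ge5$ are proposed without proof in [6, 8, 9]. To my knowledge, nondegenerate solutions of maximal rank were known only for $n=4$. Their existence in odd dimensions is stated as an open problem in [8]. Moreover, every finite-energy solution that I know of has a nontrivial symmetry.

**Theorem 1.** *Let $n\ge3$. For every sufficiently large integer $N$, equation (1.1) has a sign-changing solution that is nondegenerate and has maximal rank. Its energy is $N+1+o(1)$ times that of $U$.*

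**Theorem 2.** *Let $n\ge3$. For every sufficiently large integer $N$, equation (1.1) has a sign-changing solution $Q$ such that $\Phi_*Q=\pm Q$ holds for no Möbius map $\Phi\ne\mathrm{id}$. Its energy is $N+1+o(1)$ times that of $U$.*

The solutions of Theorem 2 also have maximal rank, but I do not claim that they are nondegenerate.

Both theorems come from one construction, in which rings of bubbles are placed near several great circles and no symmetry is imposed. The ring ansatz comes from [2, 3], and the Fourier analysis of a ring follows [10]. Balancing by Pohozaev fluxes is classical in gluing theory. For local Pohozaev identities in nondegeneracy proofs, see [5]. For solutions without symmetry of a subcritical equation, see [1].

**Passage to the sphere.** Let $\mathbb S\subset\mathbb R^{n+1}$ be the unit sphere. Stereographic projection turns (1.1) into
$$Pu=f(u)\ \text{ on }\mathbb S,\qquad P=1-\gamma^{-1}\Delta,\quad f(u)=|u|^{p-1}u .\tag{1.2}$$
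The associated functional is $I(u)=\int(\frac12uPu-\frac1{p+1}|u|^{p+1})$, and $U$ becomes the constant $1$. The kernel $\Gamma(x,y)=|x-y|^{2-n}$ satisfies $P\Gamma(\cdot,y)=c_0\delta_y$ with $c_0>0$.

The linearization at $1$ is $P_0=P-p=-\gamma^{-1}(\Delta+n)$, whose kernel consists of the linear functions. Modulo this kernel, $P_0^{-1}$ maps bounded sets of measures to precompact subsets of $L^1$.

Besides standard elliptic estimates, we use the nondegeneracy of $U$ [12]: the kernel of $\Delta+\gamma pU^{p-1}$ in $\mathcal D^{1,2}$ is spanned by the $\partial_lU$ and $\frac{n-2}2U+y\cdot\nabla U$.

## 2. Configurations of great circles

The even solution of $P_0v=\frac{c_0}2(\delta_y+\delta_{-y})$ has the form $G(x\cdot y)$, and it is asymptotic to $\frac12|x\mp y|^{2-n}$ near $\pm y$. On $(-1,1)$ we have $(1-t^2)G''-ntG'+nG=0$. Hence $G=\sum_{j\ge0}G_jt^{2j}$, with
$$(2j+2)(2j+1)G_{j+1}=(2j-1)(2j+n)G_j.$$
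Since $G\to+\infty$ as $t\to1$, it follows that
$$G_j>0\quad\text{for all }j\ge1.\tag{2.1}$$

Let $R=(R_1,\dots,R_M)\in SO(n+1)^M$. The first two columns of $R_\alpha$ form its *frame*. They span a plane, with orthogonal projection $\Pi_\alpha$ and great circle $\mathcal C_\alpha$. Let $\sigma_\alpha$ be the uniform probability measure on $\mathcal C_\alpha$, and put
$$w_\alpha(x)=\int G(x\cdot y)\,d\sigma_\alpha(y),\qquad w=\sum_\alpha w_\alpha,\qquad W(R)=\sum_{\alpha<\beta}\int w_\beta\,d\sigma_\alpha .$$
Then $P_0w_\alpha=c_0\sigma_\alpha$, and $W$ is smooth where the circles are disjoint.

A nonempty compact set $K$ of configurations with disjoint circles is *admissible* if the following hold.

- **(K1)** $K$ is the set of minimizers of $W$ in some neighbourhood of $K$.
- **(K2)** If $n=3$, then for $R\in K$ the function $\sum_{\beta\ne\alpha}w_\beta$ has zero gradient on $\mathcal C_\alpha$, and its value there is independent of $\alpha$ and $R$.

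For $n=3$, the function $P^{-1}w_\alpha$ is $C^1$ and invariant under the stabilizer $O(2)\times O(2)$ of $\mathcal C_\alpha$. So (K2) gives a constant $q$ such that, for $R\in K$,
$$q_\alpha:=pP^{-1}w_\alpha+\sum_{\beta\ne\alpha}w_\beta\quad\text{satisfies}\quad q_\alpha=q,\ \ \nabla q_\alpha=0\ \text{ on }\mathcal C_\alpha.\tag{2.2}$$
For $n\ge4$ we put $q=0$.

**Lemma 2.1.** *Let $M=\lfloor\frac{n+1}2\rfloor$. The set $K_1$ of configurations with mutually orthogonal planes is admissible. On $K_1$, the Hessian of $W$ as a function of the frames has a kernel of dimension $\frac{n(n+1)}2$.*

*Proof.* By (2.1),
$$W\ge\binom M2G_0+\frac{G_1}4\sum_{\alpha<\beta}\operatorname{tr}(\Pi_\alpha\Pi_\beta),$$
with equality on $K_1$. The sum equals the sum of the squared inner products between vectors of different frames. These inner products are independent defining functions for the manifold of orthonormal $2M$-frames. That manifold has dimension $\frac{n(n+1)}2$, because $2M\in\{n,n+1\}$. Condition (K2) follows from $O(2)\times O(2)$-invariance. ∎

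Call $R$ *irreducible* if no proper nonzero subspace of $\mathbb R^{n+1}$ is invariant under all the $\Pi_\alpha$.

**Lemma 2.2.** *For some $M\ge3$ there is an admissible set $K_2$ of irreducible configurations.*

*Proof for $n\ge4$.* The function $W$ is lower semicontinuous. Since $n-2\ge2$, it is infinite when two circles meet. So its set $K_2$ of global minimizers is admissible.

Let $\bar\sigma$ be the uniform probability measure on $\mathbb S$, and let $\sigma=\frac1M\sum\sigma_\alpha$ for a minimizer. We use the classical identity from the theory of spherical designs
$$I_j(\sigma):=\iint(x\cdot y)^{2j}d\sigma\, d\sigma=I_j(\bar\sigma)+\Big|\int x^{\otimes2j}\,d(\sigma-\bar\sigma)\Big|^2 .$$
Comparing $\min W$ with the average of $W$ over $SO(n+1)^M$ gives, for each $J$,
$$\sum_{j\le J}G_jI_j(\sigma)-\frac{C_J}M\le\binom M2^{-1}\min W\le\sum_{j\ge0}G_jI_j(\bar\sigma)<\infty .$$
Let $M\to\infty$ and then $J\to\infty$. All even moments of $\sigma$ converge to those of $\bar\sigma$, and the odd moments vanish. Thus $\sigma\rightharpoonup\bar\sigma$.

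Suppose that reducible minimizers exist for infinitely many $M$. After rotating and passing to a subsequence, one orthogonal projection $\Pi$ of rank $r\in[1,n]$ commutes with all the $\Pi_\alpha$. The law of $|\Pi x|^2$ under $\sigma_\alpha$ is then $\delta_0$, $\delta_1$ or $\mathrm{Beta}(\frac12,\frac12)$. Its law under $\bar\sigma$ is $\mathrm{Beta}(\frac r2,\frac{n+1-r}2)$, which is not a convex combination of these three. This is a contradiction.

*Proof for $n=3$.* Identify $\mathbb R^4$ with the quaternions. Oriented great circles are the sets $\{x:\mathbf ax=x\mathbf b\}$, where $\mathbf a,\mathbf b$ are unit imaginary quaternions. For two circles put $\mathsf x=\frac12(1+\mathbf a\cdot\mathbf a')$ and $\mathsf y=\frac12(1-\mathbf b\cdot\mathbf b')$.

After a rotation the two circles are $\{e^{\mathbf is}\}$ and $\{e^{\mathbf j\vartheta}e^{\mathbf it}e^{-\mathbf j\vartheta'}\}$, with $\cos^2\vartheta=\mathsf x$ and $\sin^2\vartheta'=\mathsf y$. Their contribution to $W$ is therefore
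$$\mathsf W(\mathsf x,\mathsf y)=\operatorname*{mean}_{s,t}\,G\big(\sqrt{\mathsf x(1-\mathsf y)}\cos s+\sqrt{(1-\mathsf x)\mathsf y}\cos t\big).$$
This is smooth near $(\frac13,0)$. With $m_j=4^{-j}\binom{2j}j$,
$$\mathsf W(\mathsf x,0)=\sum_j G_jm_j\mathsf x^j,\qquad \partial_{\mathsf y}\mathsf W(\mathsf x,0)=\sum_{j\ge1}G_jm_j\,j\,\mathsf x^{j-1}\big(j(1-\mathsf x)-\mathsf x\big).$$
The first function is increasing and strictly convex. The second is positive for $\mathsf x<\frac12$.

Take $M=4$. Let $K_2$ consist of the configurations in which all $\mathbf b_\alpha$ equal a common $\mathbf b$ and the $\mathbf a_\alpha$ form a regular tetrahedron. In any configuration the mean of the six numbers $\mathsf x_{\alpha\beta}$ is at least $\frac13$, because $|\sum\mathbf a_\alpha|^2\ge0$. The positivity of $\partial_{\mathsf y}\mathsf W$ and Jensen's inequality now give (K1).

On $K_2$ we have $w_\beta(x)=\mathsf W(\frac12(1+\mathbf a_\beta\cdot x\mathbf b\bar x),0)$ and $\sum_{\beta\ne\alpha}\mathbf a_\beta=-\mathbf a_\alpha$. This gives (K2).

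Finally, $\Pi_\alpha x=\frac12(x-\mathbf a_\alpha x\mathbf b)$. So the algebra generated by the identity and the $\Pi_\alpha$ contains all left multiplications, and these act irreducibly. ∎

## 3. One ring of point charges

Put $L=\log k$ if $n=3$, and $L=1$ if $n\ge4$. Let
$$t_j=\frac{2\pi j}k,\qquad \ell_j=2\sin\frac{t_j}2,\qquad \Lambda=\Lambda_k=\sum_{j=1}^{k-1}\ell_j^{2-n}.$$
Then $\Lambda_k/(k^{n-2}L)$ has a positive limit.

For $z=(b_i,s_i,\nu_i)_{i\in\mathbb Z/k}$, with $b_i,s_i\in\mathbb R$ and $\nu_i\in\mathbb R^{n-1}$, define
$$\xi_i(z)=\big(\sqrt{1-|\nu_i|^2}\,e^{\mathrm i(t_i+s_i)},\nu_i\big),$$
$$E(z)=\frac1k\sum_i(1+b_i)-\frac1{2k\Lambda}\sum_{i\ne j}(1+b_i)(1+b_j)\Gamma(\xi_i,\xi_j).$$
Gradients $e=(e^b,e^s,e^\nu)$ refer to the product $\langle e,z\rangle=\frac1k\sum e_i\cdot z_i$. By symmetry and the choice of $\Lambda$, we have $\nabla E(0)=0$. Put $H=\nabla^2E(0)$.

For $v_i=\sum_{-k/2<m\le k/2}\hat v_me^{\mathrm imt_i}$, let $|v|_\sigma^2=\sum\langle m\rangle^{2\sigma}|\hat v_m|^2$, where $\langle m\rangle=\max(1,|m|)$. Let $(\mathsf Dv)_i=\frac k{2\pi}(v_{i+1}-v_i)$, and set
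$$\|z\|^2=|b|_{3/4}^2+|(s,\nu)|_{7/4}^2,\qquad\|e\|_\sharp^2=|e^b|_{3/4}^2+|(e^s,e^\nu)|_{-1/4}^2 .$$
Constants $c,C>0$ never depend on $k$.

**Lemma 3.1.** *For large $k$, the kernel of $H$ consists exactly of the modes $\hat s_0$ and $\hat\nu_{\pm1}$. Let $\mathcal X=(\ker H)^\perp$, and let $H^{-1}$ be the inverse on $\mathcal X$, extended by $0$ on $\ker H$. Then*
$$\|(\nabla^2E(z)-H)\dot z\|_\sharp\le C\|z\|\,\|\dot z\|\quad\text{for }\|z\|\le c,\tag{3.1}$$
$$\|H^{-1}e\|\le CL\|e\|_\sharp,\tag{3.2}$$
$$\|H^{-1}e\|\le C\big(|e|_0+L\,|\mathsf De^b-e^s|_0\big).\tag{3.3}$$

*Proof.* **The nonlinear estimate.** Uniformly in $k$,
$$\max_i|v_i|\le C|v|_{3/4},\qquad |v|_{3/4}^2\asymp|v|_0^2+\frac1k\sum_j\ell_j^{-5/2}|v_{\cdot+j}-v|_0^2 .$$
So $|\cdot|_{3/4}$ is an algebra norm up to a constant, and Lipschitz maps fixing $0$ act boundedly on it. Define
$$(\mathcal A_jz)_i=\Big(b_i,\ b_{i+j},\ \nu_i,\ \nu_{i+j},\ \frac{s_{i+j}-s_i}{\ell_j},\ \frac{\nu_{i+j}-\nu_i}{\ell_j}\Big).$$
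Since $|e^{\mathrm imt_j}-1|\le|m|\ell_j$, we have $|\mathcal A_jz|_{3/4}\le C\|z\|$ and $\|\mathcal A_j^*v\|_\sharp\le C|v|_{3/4}$.

With $r_i=\sqrt{1-|\nu_i|^2}$,
$$|\xi_i-\xi_{i+j}|^2=(r_i-r_{i+j})^2+|\nu_i-\nu_{i+j}|^2+4r_ir_{i+j}\sin^2\tfrac{t_j+s_{i+j}-s_i}2 .$$
Hence $|\xi_i-\xi_{i+j}|/\ell_j$ is a smooth function of $(\mathcal A_jz)_i$ near $0$. It equals $1$ at $0$, and its derivatives are bounded uniformly in $j$ and $k$. Consequently
$$\nabla^2E(z)=\sum_j\omega_j\,\mathcal A_j^*\,F_j(\mathcal A_jz)\,\mathcal A_j,\qquad\omega_j=\ell_j^{2-n}/\Lambda,$$
with uniformly smooth matrices $F_j$. As $\sum\omega_j=1$, estimate (3.1) follows.

**The symbol.** Let $g(t)=(2\sin\frac t2)^{2-n}$. Then
$$g'(t_j)=-(n-2)\ell_j^{-n}\sin t_j,\qquad g''(t_j)=(n-2)\ell_j^{-n}\big(n-1-\tfrac{n-2}4\ell_j^2\big)>0.$$
Define the following functions of $m$:
$$\mathsf A=\sum_j\ell_j^{2-n}\cos mt_j,\qquad\mathsf B=-\sum_jg'(t_j)\sin mt_j,$$
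$$\mathsf C=\sum_jg''(t_j)(1-\cos mt_j),\qquad\mathsf S=\sum_j\ell_j^{-n}(2-2\cos mt_j).$$
Expanding $E$ shows that $H$ acts on $(\hat b_m,\hat s_m)$ and on $\hat\nu_m$ by
$$-\frac1\Lambda\begin{pmatrix}\mathsf A&-\mathrm i\mathsf B\\ \mathrm i\mathsf B&\mathsf C\end{pmatrix}\qquad\text{and}\qquad\frac{n-2}{2\Lambda}(\mathsf S-\Lambda).$$
At $m=0$ these are $\operatorname{diag}(-1,0)$ and $-\frac{n-2}2$. Also $\mathsf S(1)=\Lambda$. By conjugation it remains to treat $1\le m\le k/2$. Put $\mathsf d=\mathsf B^2-\mathsf A\mathsf C$.

**The case $n\ge4$.** Let $\mathfrak g(\theta)=\sum_{j\ge1}j^{-n}(1-\cos j\theta)$. Then
$$\mathfrak g''(\theta)=\frac1{(n-3)!}\int_0^\infty t^{n-3}\sum_{j\ge1}e^{-jt}\cos j\theta\,dt$$
decreases strictly on $(0,\pi)$, because the Poisson kernel does. Since $(\mathfrak g'^2-2\mathfrak g\mathfrak g'')'=-2\mathfrak g\mathfrak g'''$, we get $\mathfrak g'^2>2\mathfrak g\mathfrak g''$ on $(0,\pi]$. Therefore
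$$(n-2)\mathfrak g'^2>(n-1)\mathfrak g\mathfrak g''\quad\text{on }(0,\pi].$$
This is the condition that appears in [10].

Take any sequence with $k\to\infty$ and $2\pi m/k\to\theta\in[0,\pi]$. The weights satisfy $\omega_j\le C\min(j,k-j)^{2-n}$, so dominated convergence applies. With $\zeta_n=\sum_{j\ge1}j^{2-n}$ it gives
$$\frac{\mathsf d}{m^2\Lambda^2}\to\frac{(n-2)\big((n-2)\mathfrak g'^2-(n-1)\mathfrak g\mathfrak g''\big)}{\theta^2\zeta_n^2},\qquad\frac{\mathsf S}{m^2\Lambda}\to\frac{2\mathfrak g}{\theta^2\zeta_n}.$$
For $\theta=0$ the limits are $\frac{(n-2)(n-3)}2$ and $1$.

Thus $\mathsf d\ge cm^2\Lambda^2$, and $\mathsf S-\Lambda\ge cm^2\Lambda$ for $m\ge2$. Also $|\mathsf A|+|\mathsf B|/m+\mathsf C/m^2\le C\Lambda$. This proves (3.2), which implies (3.3) since $L=1$.

**The case $n=3$.** Direct summation gives
$$\mathsf A(r)-\mathsf A(r+1)=\delta_r:=\cot\frac{(2r+1)\pi}{2k}.$$
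Moreover $\mathsf S(m)=\sum_{|l|<m}(m-|l|)\mathsf A(l)$, $\ \mathsf B(m)=\frac14(\mathsf S(m+1)-\mathsf S(m-1))$, and $\mathsf C=\mathsf S-\frac14(\Lambda-\mathsf A)$. Put
$$\Sigma_1=\sum_{r=0}^{m-1}(2r+1)\delta_r\asymp mk,\qquad\Sigma_2=\sum_{r=0}^{m-1}(r+\tfrac12)^2\delta_r\asymp m^2k .$$
Substituting $\mathsf A(l)=\mathsf A(m)+\sum_{|l|\le r<m}\delta_r$ yields
$$\mathsf B=m\mathsf A+\tfrac12\Sigma_1,\qquad\mathsf C=m^2\mathsf A+m\Sigma_1-\Sigma_2,\qquad\mathsf d=\tfrac14\Sigma_1^2+\mathsf A\Sigma_2 .$$
The term $j=1$ in the definition of $\mathsf C$ shows that $\mathsf C\ge cm^2k$.

We claim that $\mathsf d\ge cm^2k(k+|\mathsf A|)$. This is clear if $\mathsf A\ge0$. If $\mathsf A<0$, combine the two bounds $\mathsf d\ge|\mathsf A|\mathsf C$ and $\mathsf d\ge cm^2k^2-Cm^2k|\mathsf A|$.

Next, $\Lambda-\mathsf A=\sum_{r<m}\delta_r\le Ck(1+\log m)$ and $\mathsf S\ge\mathsf C\ge m^2\max(\mathsf A,ck)$. These give
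$$\mathsf S-\Lambda\ge\frac{cm^2\Lambda}{1+\log m}\quad\text{for }m\ge2,$$
where for bounded $m$ we use $\mathsf A/\Lambda\to1$.

Write $\tilde e=\hat e^s-\mathrm im\hat e^b$. Inverting the matrix gives
$$\hat b=\frac\Lambda{\mathsf d}\big((\mathsf C-m\mathsf B)\hat e^b+\mathrm i\mathsf B\tilde e\big),\qquad\hat s=\frac\Lambda{\mathsf d}\big(\mathrm i(m\mathsf A-\mathsf B)\hat e^b+\mathsf A\tilde e\big).$$
Here $\mathsf C-m\mathsf B=O(m^2k)$ and $m\mathsf A-\mathsf B=O(mk)$. Hence
$$|\hat b|+m|\hat s|+m|\hat\nu|\le C(1+\log m)\Big(|\hat e^b|+\frac{|\hat e^\nu|}m\Big)+\frac{CL}m|\tilde e| .$$
This proves (3.2).

The symbol $d_m$ of $\mathsf D$ satisfies $|d_m|\asymp m$ and $|1-\mathrm im/d_m|\le Cm/k$. So
$$m|\hat e^b|\le C|\hat e^s|+C|d_m\hat e^b-\hat e^s|,\qquad|\tilde e|\le C\frac mk|\hat e^s|+C|d_m\hat e^b-\hat e^s|.$$
Inserting these bounds and multiplying by $m^{3/4}$ proves (3.3). ∎

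We record two consequences.

*Splitting.* Diagonalize the quadratic form of $H$ in each mode, in the variables $(\hat b,\langle m\rangle\hat s,\langle m\rangle\hat\nu)$. This gives $\mathcal X=\mathcal X_+\oplus\mathcal X_-$. The splitting is orthogonal both for $\|\cdot\|$ and for $\langle H\cdot,\cdot\rangle$, and $\pm H>0$ on $\mathcal X_\pm$.

*External potentials.* For a function $\Psi$ that is $C^1$ near the points $\xi_i$, define
$$e[\Psi]_i=\partial_{(b_i,s_i,\nu_i)}\big((1+b_i)\Psi(\xi_i)\big),$$
$$[\Psi]=\max_i\Big(|\Psi(\xi_i)|+|\nabla\Psi(\xi_i)|+kL\,\big|\Psi(\xi_{i+1})-\Psi(\xi_i)-\nabla\Psi(\xi_i)\cdot(\xi_{i+1}-\xi_i)\big|\Big).$$
We have $(\mathsf D\xi)_i-(1+b_i)\partial_{s_i}\xi_i=O(\|z\|+1/k)$. So (3.3) gives
$$\|H^{-1}e[\Psi]\|\le C[\Psi]\qquad\text{if }\|z\|\le3/\log k.\tag{3.4}$$
The last term in $[\Psi]$ is at most $CLk^{-1/2}\|\Psi\|_{C^{1,1/2}}$.

## 4. The reduction

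Fix an admissible set $K$. Fix also a compact neighbourhood $\Omega_0$ of $K$ in which the circles are disjoint and $W$ is minimized exactly on $K$.

Let $k\le k_\alpha\le k+2M$ be integers. Let $z=(z^1,\dots,z^M)$, where $z^\alpha$ describes a ring of $k_\alpha$ points. We keep the symbols $E,H,\mathcal X,\|\cdot\|$ for the direct sums over the rings.

Put $\varrho=\delta/\log k$. By (3.1) and (3.2), we can fix $\delta\in(0,1)$ so that
$$\|H^{-1}(\nabla^2E(z)-H)\dot z\|\le\tfrac1{10}\|\dot z\|\qquad\text{for }\|z\|\le3\varrho.\tag{4.1}$$
The estimates of this section are uniform in $R\in\Omega_0$ and $\|z\|\le3\varrho$, as $k\to\infty$. Set
$$a=\Lambda_k^{-1},\qquad\varepsilon=ka\asymp\frac{k^{3-n}}L,\qquad\kappa=1-q\varepsilon,\qquad\tau=\begin{cases}L^{-3},&n=3,\\ k^{-1}\log k,&n\ge4.\end{cases}$$

From now on $i$ runs over all $N=\sum k_\alpha$ points. For $i$ in ring $\alpha$, let $\xi_i=R_\alpha\xi_i(z^\alpha)$ and $a_i=\kappa(1+b_i)/\Lambda_{k_\alpha}$. The bubble
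$$U_i=a_i(\mu_i^2+|x-\xi_i|^2)^{\frac{2-n}2},\qquad\mu_i^2(4+\mu_i^2)=a_i^{p-1},$$
solves (1.2), and $\mu_i\asymp\mu:=(kL)^{-2}$. Write
$$V=\sum U_i,\qquad u_0=1-V,\qquad\Gamma_i=\Gamma(\cdot,\xi_i),\qquad h_i=1-\sum_{j\ne i}a_j\Gamma_j .$$
Let $r(x)=\min_i|x-\xi_i|$, let $B_i=\{|x-\xi_i|<1/k\}$, and let $\mathcal O=\mathbb S\setminus\bigcup B_i$. Consecutive points are at distance $(2\pi+o(1))/k$. Finally put $\|g\|_*=\|P^{-1}|g|\|_\infty$.

**Elementary estimates.** If $\xi_i$ is the point nearest to $x$, then
$$\sum_{j\ne i}a\Gamma_j(x)\le C,\qquad\sum_{j\ne i}|x-\xi_j|^{1-n}\le Ck^{n-1}.$$
On $\mathcal O$ the term $j=i$ may be included. Off $B_j$ we have $U_j=a_j\Gamma_j(1+O(k^{-2}))$, and this expansion may be differentiated. Since $h_i(\xi_i)=O(\varrho+\varepsilon)$, it follows that
$$|u_0+U_i|\le C\big(1/\log k+kr/L\big)\quad\text{on }B_i.\tag{4.2}$$

The function $V$ is bounded on $\mathcal O$, and $\|V\|_s+\|\nabla V\|_1\le C_s\varepsilon$ for $1\le s<\frac n{n-2}$. For $n=3$ we also have $V\le C\varepsilon\log(4/r)$ on $\mathcal O$ and $|\{r\le t\}|\le Ct^2$. So in that case $V/\varepsilon$ is bounded in $L^s(\mathcal O)$ for every finite $s$. In all dimensions we obtain
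$$\int_{\mathcal O}(V^2+V^p)=o(\varepsilon),\qquad\|V1_{\mathcal O}\|_*\le C\|V\|_{L^{2n}(\mathcal O)}\le\frac C{\log k}.\tag{4.3}$$

For $\vartheta\in\{1,1/L\}$, direct integration gives
$$\int_{B_i}(1+U_i+\vartheta U_i^{p-1})\le C\vartheta L\tau k^{1-n}\le Ca/k.\tag{4.4}$$

Suppose that $g=0$ on $\mathcal O$ and $|g|\le1+\vartheta U_i^{p-1}$ on each $B_i$. Then
$$|P^{-1}g|\le\frac C{1+r/\mu}+\frac Ck\ \text{ on }\mathbb S,\qquad|\nabla P^{-1}g|\le C\vartheta L\tau\ \text{ on }\mathcal O.\tag{4.5}$$
Indeed, for the balls not containing $x$, use (4.4), the sums above, and the boundedness of $g$ where $r\ge\frac1{2k}$. For the ball containing $x$, rescale by $\mu$ and use
$$\int_{\mathbb R^n}|y-y'|^{2-n}(1+|y'|)^{-4}dy'\le\frac C{1+|y|}.$$
The same argument with the weight $(1+|y'|)^{-3}$, together with $k\mu\le1/k$, gives
$$\Big\|\sum_i(1+kr\,U_i^{p-1})1_{B_i}\Big\|_*\le C/k.\tag{4.6}$$

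**Linear theory.** Fix a nonzero $\zeta\in C_c^\infty(0,1)$ with $\zeta\ge0$. For an orthonormal basis $(\mathbf e_l)_{l=1}^n$ of $\xi_i^\perp$, let
$$Y_{i0}=\mu_i^{-2}\zeta(|x-\xi_i|/\mu_i),\qquad Y_{il}=\mu_i^{-1}(\mathbf e_l\cdot x)Y_{i0},\qquad \mathcal Y_i=\operatorname{span}\{Y_{i0},\dots,Y_{in}\}.$$

**Lemma 4.1.** *For large $k$, given a bounded function $g$ and the values of all the integrals $\int\phi Y_{il}$ and $\int\phi x$, there is a unique solution $(\phi,c,\lambda)$ of*
$$P\phi-f'(u_0)\phi=g+\sum c_{il}Y_{il}+\lambda\cdot x .$$
*It satisfies*
$$\|\phi\|_\infty+\max|c_{il}|+|\lambda|\le C\Big(\|g\|_*+\max\mu^{2-n}\Big|\int\phi Y_{il}\Big|+\Big|\int\phi x\Big|\Big).$$

*Proof.* By the Fredholm alternative it suffices to prove the estimate. Suppose that along a sequence the left side is $1$ and the bracket tends to $0$. Subtracting $P^{-1}g$ from $\phi$, we may assume $|g|\le o(1)f'(u_0)$.

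The functions $\phi_1=P^{-1}(p\phi+\lambda\cdot x)$ are bounded in $C^1$. By (4.3) and (4.5),
$$|\phi-\phi_1|\le C(1+r/\mu)^{-1}+o(1).$$
So any limit of $(\phi_1,\lambda)$ satisfies $P_0\phi_1=\lambda\cdot x$ and $\int\phi_1x=0$, and therefore vanishes. Hence $\lambda\to0$ and $|\phi|\le C(1+r/\mu)^{-1}+o(1)$.

Rescale by $\mu_i$ about any sequence of centres $\xi_i$. A subsequence converges locally uniformly to a function $\Phi=O((1+|y|)^{-1})$ with
$$-\gamma^{-1}\Delta\Phi-pU^{p-1}\Phi=\zeta(|y|)\Big(\bar c_0+\sum\bar c_ly_l\Big),\qquad \bar c_l=\lim c_{il}.$$
Iterating the Newtonian representation shows that $\Phi\in\mathcal D^{1,2}$. The pairing of $\zeta,\zeta y_1,\dots,\zeta y_n$ with the kernel at $U$ is diagonal and nonsingular. Testing the equation with that kernel gives $\bar c=0$, and the moment conditions then give $\Phi=0$. Thus the left side tends to $0$, a contradiction. ∎

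**The nonlinear problem.** The error $f(u_0)-Pu_0$ is $O(V)$ on $\mathcal O$, and it is $O(1+U_i^{p-1}|u_0+U_i|)$ on $B_i$. By (4.2)–(4.6), its $*$-norm is $O(1/\log k)$. For $\|\phi\|_\infty\le1$ we also have
$$\|f'(u_0+\phi)-f'(u_0)\|_*\le C\|\phi\|_\infty^{\min(1,p-1)}.$$
The contraction principle therefore gives a unique small $\phi$ such that $u=u_0+\phi$ satisfies
$$Pu-f(u)=\sum\mathcal R_i+\lambda\cdot x,\qquad \mathcal R_i=\sum_lc_{il}Y_{il},\qquad u+U_i\perp\mathcal Y_i,\qquad\int ux=0 .\tag{4.7}$$
Moreover $\|\phi\|_\infty+\max|c_{il}|+|\lambda|\le C/\log k$. By the implicit function theorem, $u$ is a $C^1$ function of the parameters $(a_i,\xi_i)$. Lemma 4.1 remains true with $f'(u)$ in place of $f'(u_0)$.

Define
$$\mathcal N=P\phi-p(u-1),\qquad\psi=P^{-1}(1_{\mathcal O}P\phi),\qquad\chi=\phi-\psi .$$

**Lemma 4.2.**

1. *We have $\|\phi\|_1+\|\nabla\phi\|_1+\|P\phi\|_1\le C\varepsilon$ and $\|\mathcal N\|_1+|\lambda|=o(\varepsilon)$.*
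2. *We have $u=1-\varepsilon w+o(\varepsilon)$ in $L^1$, and in $C^1$ at any fixed distance from the circles.*
3. *On $\mathcal O$, $|\chi|\le C/k$ and $|\nabla\chi|\le C\tau$.*
4. *The function $\Delta\psi$ is bounded. In $C^{1,1/2}$ we have $\psi=O(k^{-1/(2n)})$ if $n\ge4$, and $\psi=-\varepsilon pP^{-1}w+o(\varepsilon)$ if $n=3$.*

*Proof.* We have $P\phi=f(u)-1+\sum U_j^p+\sum\mathcal R_j+\lambda\cdot x$ and
$$P_0(u-1)=-\sum U_j^p+\mathcal N.\tag{4.8}$$
The function $\mathcal N-\lambda\cdot x$ is $O(1+U_i+U_i^{p-1})$ on $B_i$, and it is $O(V^2+V^p+\phi^2)$ on $\mathcal O$. So its $L^1$ norm is $o(\varepsilon)+o(1)\|\phi\|_1$.

Also $\varepsilon^{-1}\sum U_j^p\rightharpoonup c_0\sum\sigma_\alpha$ as measures. Inverting $P_0$ gives $\|\phi\|_1\le C\varepsilon$. Testing (4.8) with linear functions gives $\lambda=o(\varepsilon)$. This proves (1) and the $L^1$ part of (2). Interior estimates for $P(u-1)=f(u)-1+\lambda\cdot x$ give the rest of (2).

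By (4.2), $|P\phi|\le C(1+L^{-1}U_i^{p-1})$ on $B_i$. So (4.5) gives (3).

The function $1_{\mathcal O}P\phi$ is bounded and equals $-\varepsilon pw+o(\varepsilon)$ in $L^1$. If $n=3$, it is also $O(\varepsilon)$ in every $L^s$ with $s<\infty$. Interpolation and the embedding $W^{2,2n}\subset C^{1,1/2}$ give (4). ∎

Let $F=I(u)$, regarded as a function of $(R,z)$.

**Lemma 4.3.** *If $(R,z)$ is a critical point of $F$ restricted to $z\in\mathcal X$, then $u$ solves (1.2).*

*Proof.* Let $\mathfrak m$ be the orthogonal complement of $\mathfrak{so}(n-1)$ in $\mathfrak{so}(n+1)$. The velocities $\dot R_\alpha\in R_\alpha\mathfrak m$ parametrize the variations of the frames. At $z=0$ they produce exactly $\ker H$. In general they produce it up to an $O(\varrho)$ error in the maximum norm. Hence
$$\mathfrak m^M\times\mathcal X\ni(\dot R,\dot z)\longmapsto(\dot a_i,\dot\xi_i)_i\quad\text{is an isomorphism.}\tag{4.9}$$

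Differentiating the constraints in (4.7) gives $\int\dot u\,x=0$ and
$$\int\dot u\,Y_{il}=-\int\dot U_iY_{il}-\int(u+U_i)\dot Y_{il}.\tag{4.10}$$
The right side is a linear function of $(\dot a_i/a,\dot\xi_i/\mu)$. Its first term is diagonal with entries of size $a$, and its second is $O(a^2)$. So it is invertible. Since $\dot F=\sum\int\mathcal R_i\dot u$, criticality forces every $\mathcal R_i$ to vanish.

Now $Pu-f(u)=\ell$, where $\ell=\lambda\cdot x$. The conformal invariance of $I$ gives the Kazdan–Warner identity
$$0=\int\ell\Big(\nabla\ell\cdot\nabla u-\frac{n-2}2\ell u\Big)=-\frac12\int u\big(\Delta\ell^2+(n-2)\ell^2\big).$$
As $u\to1$ in $L^1$, this forces $\lambda=0$. ∎

## 5. Balancing

For a Killing field $X$ of size $O(1)$ and a domain $D$ with outer normal $\mathbf n$, put
$$T(v,\tilde v)=\gamma^{-1}\int_{\partial D}\big((\nabla v\cdot\nabla\tilde v)X\cdot\mathbf n-\partial_{\mathbf n}v\,X\tilde v-\partial_{\mathbf n}\tilde v\,Xv\big).$$
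By the divergence theorem,
$$T(v,\tilde v)=-\gamma^{-1}\int_D(\Delta v\,X\tilde v+\Delta\tilde v\,Xv).\tag{5.1}$$
With $\mathsf P(t)=\int_1^t(s-f(s))\,ds$, we obtain the Pohozaev identity
$$\int_D(Pu-f(u))Xu=\tfrac12T(u,u)+\int_{\partial D}\mathsf P(u)\,X\cdot\mathbf n.\tag{5.2}$$

Let $\tau\le\tau'\le1$. Say that $v$ has *type $(h,\mathsf a)$ at $i$ with error $\tau'$* if both of the following hold.

- $|\mathsf a|\le Ca$, and on $B_i$ we have $|h|+|\Delta h|\le C$ and $|\nabla h|\le Ck/L$.
- On $\partial B_i$, the difference $v-(h-\mathsf a\Gamma_i)$ is $O(1/k)$ and its gradient is $O(\tau')$.

By Lemma 4.2, $u$ has type $(h_i+\psi,a_i)$ and $u+U_i$ has type $(h_i+\psi,0)$, both with error $\tau$.

Let $Z_i=\partial_{a_i}U_i$. Then $PZ_i=pU_i^{p-1}Z_i$ and $|Z_i|\le CU_i/a$.

**Lemma 5.1.** *Let $v$ and $\tilde v$ have types $(h,\mathsf a)$ and $(\tilde h,\tilde{\mathsf a})$ at $i$ with error $\tau'$. Then, for $D=B_i$,*
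$$\int_{B_i}Z_i(P-pU_i^{p-1})v=-c_0h(\xi_i)+O(1/k),$$
$$T(v,\tilde v)=-c_0(\mathsf aX\tilde h+\tilde{\mathsf a}Xh)(\xi_i)+O(a\tau').$$

*Proof.* The first integral equals $\gamma^{-1}\int_{\partial B_i}(v\partial_{\mathbf n}Z_i-Z_i\partial_{\mathbf n}v)$. Replacing $Z_i$ by $\Gamma_i$ and $v$ by $h-\mathsf a\Gamma_i$ costs $O(1/k)$. Green's formula then gives $-c_0h(\xi_i)+\int_{B_i}\Gamma_iPh$, and the last term is $O(k^{-2})$.

In $T$, replacing $v$ and $\tilde v$ by their models costs $O(k^{1-n}\cdot\frac kL\cdot\tau')=O(a\tau')$. We have $T(\Gamma_i,\Gamma_i)=0$, because its integrand is a constant times $X\cdot\mathbf n$. By (5.1), $T(h,\tilde h)=O(a/k)$ and $T(\Gamma_i,h)=c_0Xh(\xi_i)+O(1/k)$. ∎

**Lemma 5.2.** *We have*
$$\partial_{a_i}F=c_0(h_i+\psi)(\xi_i)+O(1/k),\qquad\nabla_{\xi_i}F=c_0a_i\nabla(h_i+\psi)(\xi_i)+O(a\tau),\tag{5.3}$$
$$\nabla_RF=-c_0\varepsilon^2\big(\nabla W+o(1)\big).\tag{5.4}$$

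*Proof.* By (4.10), $\partial_{a_i}F=-\int\mathcal R_iZ_i+O(a)$. On $B_i$,
$$(P-pU_i^{p-1})(u+U_i)=\mathcal R_i+\lambda\cdot x+O\big((1+U_i)^{p-2}\big).$$
Test this with $Z_i$. Then (4.4) and Lemma 5.1 give the first formula.

Now move some of the points by the flow of $X$ and keep the others fixed. The constraints are rotation equivariant. So $\dot u+Xu\perp\mathcal Y_i$ for a moved point, and $\dot u\perp\mathcal Y_i$ for a fixed one. If $D$ contains the balls of the moved points and misses the others, then
$$\dot F=-\int_D(Pu-f(u)-\lambda\cdot x)Xu.\tag{5.5}$$

Take $D=B_i$. The term with $\lambda$ is $O(k^{1-n})$ after an integration by parts, and so is the term with $\mathsf P$ in (5.2). Since $k^{1-n}\le Ca\tau$, Lemma 5.1 gives the second formula.

Finally move all of ring $\alpha$, and let $D$ be a tube of small fixed radius about $\mathcal C_\alpha$. The term with $\lambda$ is $O(|\lambda|\|\nabla u\|_1)=o(\varepsilon^2)$. By Lemma 4.2(2), $\dot F=-\frac12\varepsilon^2\mathcal T(w,w)+o(\varepsilon^2)$, where
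$$\mathcal T(v,\tilde v)=T(v,\tilde v)+(1-p)\int_{\partial D}v\tilde v\,X\cdot\mathbf n=\int_D(P_0v\,X\tilde v+P_0\tilde v\,Xv).$$
The function $w_\alpha$ depends only on the distance to $\mathcal C_\alpha$, so $\mathcal T(w_\alpha,w_\alpha)=0$. Therefore
$$\tfrac12\mathcal T(w,w)=c_0\sum_{\beta\ne\alpha}\int Xw_\beta\,d\sigma_\alpha=c_0\dot W.\tag{5.6}$$
This proves (5.4). ∎

Since $P_0w=0$ off the circles, (5.6) persists if the tube is slightly displaced.

**Proposition 5.3.** *For all large $k$ there are $R$ and $z\in\mathcal X$, with $\operatorname{dist}(R,K)=o(1)$ and $\|z\|\le2\varrho$, such that $u$ solves (1.2).*

*Proof.* Let $\Omega=\{R\in\Omega_0:W\le t\}$, where $t$ is a regular value slightly above $W|_K$. These compact manifolds with boundary shrink to $K$ as $t\downarrow W|_K$. It suffices to find, for each small $\Omega$ and all large $k$, a critical point of $F$ in
$$\mathcal B=\Omega\times\{z\in\mathcal X:\|z_+\|\le\varrho,\ \|z_-\|\le\varrho\}.$$

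Let $J_\alpha=-\sum a_j\Gamma_j$, summed over the points outside ring $\alpha$, and let $\Psi_\alpha=1-\kappa+\psi+J_\alpha$. For $i$ in ring $\alpha$, the definition of $E$ gives
$$\kappa\nabla E(z^\alpha)_i=e[h_i-J_\alpha+\kappa-1]_i.\tag{5.7}$$
So by (5.3) the normalized gradient $e_i=\frac{\Lambda_{k_\alpha}}{c_0\kappa}\partial_{z_i}F$ satisfies
$$e=\kappa\nabla E(z^\alpha)+e[\Psi_\alpha]+\big(O(1/k),O(\tau),O(\tau)\big)\quad\text{on ring }\alpha.$$
Apply $H^{-1}$ to the three terms.

- By (4.1), the first gives $z$ up to an error of at most $(\frac1{10}+o(1))\|z\|$.
- By (3.4), the second gives $O([\Psi_\alpha])$. If $n\ge4$, this is $o(\varrho)$ by Lemma 4.2(4). If $n=3$, then $\Psi_\alpha=\varepsilon(q-q_\alpha)+o(\varepsilon)$ in $C^{1,1/2}$ near $\mathcal C_\alpha$. By (2.2), $[\Psi_\alpha]/\varrho$ is then as small as we wish once $\Omega$ is small and $k$ is large.
- By (3.2), the third gives $O(L(k^{-1/4}+\tau))=o(\varrho)$.

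Hence $y=H^{-1}e$ satisfies $\|y-z\|\le\varrho/2$ on $\mathcal B$.

Consider the continuous vector field $\mathcal V=(\nabla_RF,\ y_+-y_-)$. It satisfies $dF(\mathcal V)>0$ except at critical points. It points strictly outward on the face $\|z_+\|=\varrho$ and strictly inward on the face $\|z_-\|=\varrho$. By (5.4), it points strictly inward on $\partial\Omega$.

We conclude by Ważewski's retraction argument. If there is no critical point, approximate $\mathcal V$ by a smooth field with the same strict inequalities. Every forward orbit then leaves $\mathcal B$ in finite time, transversally through $\|z_+\|=\varrho$. Fix $R_0\in\Omega$. The $\mathcal X_+$-component of the exit point of $(R_0,z_+,0)$ defines a continuous retraction of a ball onto its boundary, which is impossible. Lemma 4.3 finishes the proof. ∎

These solutions change sign: they are close to $1$ away from the circles and negative at each $\xi_i$.

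On $B_i$ we have $\big||u|^{p+1}-U_i^{p+1}\big|\le C(1+U_i^p)$, and $\int_{\mathbb S\setminus B_i}U_i^{p+1}=O((k\mu)^n)$. On $\mathcal O$ the function $u$ is bounded and $u-1\to0$ in $L^1$. So
$$\int|u|^{p+1}=(N+1+o(1))|\mathbb S|.$$
This is the energy assertion of both theorems.

## 6. Symmetries, and the proof of Theorem 2

Let $u$ be a solution from Proposition 5.3. Its positive part is bounded, while $\int u_-^{p+1}\to\infty$. So $\Phi_*u=-u$ is impossible for large $k$. Let $\mathcal G=\{\Phi:\Phi_*u=u\}$.

**Lemma 6.1.** *For large $k$, $\mathcal G$ is a closed subgroup of $O(n+1)$. It acts on the indices by permutations $\pi_g$ with $|g\xi_i-\xi_{\pi_g(i)}|\le C\mu$. These permutations preserve the relation of being consecutive in a ring.*

*Proof.* The positive solutions of (1.2) are
$$U^\eta=\Big(\frac{\sqrt{1-|\eta|^2}}{1-\eta\cdot x}\Big)^{\frac{n-2}2},\qquad|\eta|<1.$$
The group $\mathcal G$ permutes them and preserves the function $\Theta(\eta)=\int u\,(U^\eta)^p$. Compare $\Theta$ with
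$$\Theta_0(\eta)=\int(U^\eta)^p=|\mathbb S|-\frac12\int(U^\eta-1)P(U^\eta-1).$$
This function has a unique and nondegenerate maximum at $0$, and it tends to $0$ as $|\eta|\to1$.

Since $u\le1+o(1)$, we have $\Theta\le(1+o(1))\Theta_0$. Since $u\to1$ in $L^1$, we have $\Theta\to\Theta_0$ in $C^2_{\rm loc}$. Since $\int ux=0$, we have $\nabla\Theta(0)=0$. So $0$ is the unique maximum point of $\Theta$. Thus $\mathcal G$ fixes the constant $1$ and consists of isometries.

For $g\in\mathcal G$ we have $u(g\xi_i)=u(\xi_i)\le-c\mu^{\frac{2-n}2}$. This forces $g\xi_i$ to lie within $C\mu$ of a centre. Consecutive centres are at distance $(2\pi+o(1))/k$, and all other pairs are at distance at least $(4\pi-o(1))/k$. The remaining assertions follow. ∎

*Proof of Theorem 2.* Take $K=K_2$. Write $N=Mk+\frac{M(M+1)}2+r$ with $0\le r<M$. Put $k_\alpha=k+\alpha$ for $\alpha<M$, and $k_M=k+M+r$. The rings have distinct lengths, so every $\pi_g$ preserves each ring.

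Suppose that $\mathcal G$ is nontrivial for a sequence $N\to\infty$. Being a compact Lie group, it contains an element $g$ of prime order. Replacing $g$ by a power, we may assume $\|g-\mathrm{id}\|\ge1$. The order of $g$ cannot divide both $k_1$ and $k_2=k_1+1$, so $\pi_g$ has a fixed index.

Along a subsequence, $R\to R_\infty\in K_2$ and $g\to g_\infty\ne\mathrm{id}$. The map $g_\infty$ fixes a unit vector. It also preserves every plane of $R_\infty$, so it commutes with every $\Pi_\alpha$. Its fixed space is therefore a proper nonzero invariant subspace. This contradicts irreducibility. ∎

## 7. Proof of Theorem 1

Take $K=K_1$, and choose $k_\alpha\in\{k,k+1\}$ with sum $N$. Let $u$ be the solution from Proposition 5.3.

**The rank is maximal.** Otherwise, along a sequence, $\mathcal G$ contains a circle group. By continuity this group acts trivially on the indices, and it contains some $g\in SO(n+1)$ with $\|g-\mathrm{id}\|=2$. A limit of these elements fixes the span of the planes pointwise. That span has codimension at most one, so the limit is the identity. This is a contradiction.

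It remains to prove that
$$\dim\ker(P-f'(u))\le n+1+\frac{n(n+1)}2 .$$
Suppose that this fails along a sequence, with $R\to R_\infty\in K_1$.

**Step 1: choice of a kernel element.** Let $v$ be in the kernel, with $\int vx=0$. Define $(\dot a_i,\dot\xi_i)$ by solving (4.10) with $\dot u=v$. Then define $(\dot R,\dot z)\in\mathfrak m^M\times\mathcal X$ by (4.9). The linear map $v\mapsto(\dot R,\dot z)$ is injective by Lemma 4.1.

By Lemma 2.1 and our assumption, we can choose $v$ so that
$$|\dot R|+\|\dot z\|=1,\qquad\dot R\perp\ker\nabla^2W(R_\infty)\ \text{ in }\mathfrak m^M.\tag{7.1}$$
We will show that $\dot z\to0$ and $\dot R\to0$. Dots denote variations in this direction, with $\dot u=v$ and $\dot\phi=v+\dot V$.

**Step 2: two properties of $u$.** For $i$ in ring $\alpha$,
$$|\nabla\psi(\xi_i)|+|\nabla J_\alpha(\xi_i)|+|\nabla h_i(\xi_i)|=o(1/\log k).\tag{7.2}$$
For $n\ge4$ the first two terms are polynomially small. For $n=3$ the $C^1$ limits of $\psi/\varepsilon$ and $J_\alpha/\varepsilon$ near $\mathcal C_\alpha$ are $O(2)\times O(2)$-invariant, so their gradients vanish on $\mathcal C_\alpha$. The third term is then controlled by (5.3).

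We also claim that
$$|u+U_i|\le C(1/k+kr)\quad\text{on }B_i.\tag{7.3}$$
By (5.3), this bound holds for $u+U_i-\chi=u_0+U_i+\psi$. So on $B_i$,
$$(P-f'(u_0))\chi=O\big(1+(1/k+kr)U_i^{p-1}\big)+o(1)(1+U_i^{p-1})|\chi| .$$
On $\mathcal O$ the left side is $O(1/k)$. The moments $\mu^{2-n}\int\chi Y_{il}$ and $\int\chi x$ are also $O(1/k)$. Lemma 4.1 and (4.6) give $\|\chi\|_\infty\le C/k$, which proves (7.3).

**Step 3: differentiation in a moving frame.** The Killing field $\Xi_i(x)=(x\cdot\xi_i)\dot\xi_i-(x\cdot\dot\xi_i)\xi_i$ satisfies $\Xi_i(\xi_i)=\dot\xi_i$. By (7.1),
$$|\dot a_i|\le Ca,\qquad|\dot\xi_i-\dot\xi_j|\le C|\xi_i-\xi_j|.$$
So the field equal to $\Xi_i$ on each doubled ball $2B_i$ is uniformly Lipschitz. Extend it to a uniformly Lipschitz tangent field $\Xi$ on $\mathbb S$.

For a function $g$ on $\mathbb S$ that depends on the parameters, write $g^\circ=\dot g+\Xi g$. The quantity $(|x-\xi_j|^2)^\circ$ is $O(|x-\xi_j|^2)$, and it vanishes on $2B_j$. Hence $|U_j^\circ|\le CU_j$ everywhere, and $U_j^\circ=\dot a_jZ_j$ on $2B_j$. On each $2B_i$, the function $u^\circ=v+\Xi_iu$ solves $Pu^\circ=f'(u)u^\circ$.

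Let $A=\nabla\Xi+\nabla\Xi^{T}-(\operatorname{div}\Xi)\,\mathrm{Id}$. In the sense of distributions,
$$\Delta(\Xi\phi)-\Xi\Delta\phi=\operatorname{div}(A\nabla\phi)+(\operatorname{div}\Xi)\Delta\phi .$$
Both $A$ and $\operatorname{div}\Xi$ are bounded and vanish on $\bigcup2B_i$. Put
$$\theta(x)=\frac1{\gamma c_0}\int\nabla_y\Gamma(x,y)\cdot A\nabla\phi(y)\,dy,\qquad\tilde\phi=\phi^\circ-\theta .$$
Then $P\theta=0$ on each $2B_i$, and
$$P\tilde\phi=f'(u)u^\circ+p\sum U_j^{p-1}U_j^\circ-\gamma^{-1}(\operatorname{div}\Xi)\Delta\phi,\qquad u^\circ=\phi^\circ-V^\circ.\tag{7.4}$$

*Estimates for $\theta$.* By Lemma 4.2 and (7.2), for every $i$ and every $y\in\mathcal O$,
$$|\nabla\phi(y)|\le\frac{o(1)+C|y-\xi_i|^{1/2}}{\log k}.$$
Hence $\|\theta\|_\infty=o(1)$. Also $\|\theta\|_1\le C\|\nabla\phi\|_1\le C\varepsilon$.

Let $y\notin\bigcup2B_j$. On $\overline{B_i}$, the gradient of $\nabla_y\Gamma(\cdot,y)$ is $O(|y-\xi_i|^{-n})$. Its first-order Taylor remainder between $\xi_i$ and $\xi_{i+1}$ is $O(k^{-2}|y-\xi_i|^{-n-1})$; when $|y-\xi_i|\le20/k$, one bounds the three terms of the remainder separately. Integrating in $y$ gives
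$$\sup_{B_i}|\nabla\theta|=o(1),\qquad[\theta]=o(1).\tag{7.5}$$

*Estimates for $\tilde\phi$.* On $B_i$ we have $|f'(u)-pU_i^{p-1}|\,U_i\le C(1+U_i^{p-1})$. So by (7.4), $(P-f'(u))\tilde\phi$ is $O(1+U_i^{p-1})$ on $B_i$ and bounded on $\mathcal O$.

Choose the basis $(\mathbf e_l)$ to move with $\Xi_i$. Then (4.10) becomes
$$\int(u+U_i)^\circ Y_{il}=-\dot a_i\int(u+U_i)\partial_{a_i}Y_{il}.$$
This gives $\mu^{2-n}\int\tilde\phi Y_{il}=O(1)$. Also $\int\tilde\phi\, x=O(\varepsilon)$, because $\tilde\phi=v+\Xi u+V^\circ-\theta$. Lemma 4.1 now gives $\|\tilde\phi\|_\infty\le C$.

On $\mathcal O$ we have $|f'(u)-p|\le C|u-1|$. So (7.4), (4.4) and Lemma 4.2(1) give $\|P_0\tilde\phi\|_1\le C\varepsilon$. Hence $\|\tilde\phi\|_1+\|P\tilde\phi\|_1\le C\varepsilon$.

Split $\tilde\phi=\tilde\psi+\tilde\chi$, where $\tilde\psi=P^{-1}(1_{\mathcal O}P\tilde\phi)$. The function $1_{\mathcal O}P\tilde\phi$ is bounded and tends to $0$ in $L^1$. Using this for $\tilde\psi$, and (4.5) with $\vartheta=1$ for $\tilde\chi$, we get
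$$\|\tilde\psi\|_{C^{1,1/2}}=o(1),\qquad|\Delta\tilde\psi|\le C,\qquad|\tilde\chi|\le C/k\ \text{ and }\ |\nabla\tilde\chi|\le CL\tau\ \text{ on }\mathcal O.\tag{7.6}$$

**Step 4: $\dot z\to0$.** Let $\tilde h_i=h_i^\circ+\theta+\tilde\psi$. By Step 3, $u^\circ$ has type $(\tilde h_i,\dot a_i)$ at $i$ with error $L\tau$. By (7.3), on $B_i$,
$$|(P-pU_i^{p-1})u^\circ|=|f'(u)-pU_i^{p-1}|\,|u^\circ|\le C\big(1+(1/k+kr)U_i^{p-1}\big).$$
The integral of the right side against $|Z_i|$ is $O(1/k)$. So Lemma 5.1 gives $\tilde h_i(\xi_i)=O(1/k)$.

Linearize (5.2) on $B_i$ in the direction $u^\circ$. This gives $T(u,u^\circ)=O(k^{1-n})$. By Lemma 5.1 and (5.3), it follows that $\nabla\tilde h_i(\xi_i)=O(L\tau)=o(1/L)$.

Now differentiate (5.7). The left side gives $\kappa\nabla^2E(z^\alpha)\dot z^\alpha$. The right side gives $e[h_i^\circ-J_\alpha^\circ]_i$, plus terms of size $O(|\nabla(h_i-J_\alpha)(\xi_i)|)$ in the $s$ and $\nu$ components. Using (7.2), we obtain
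$$\kappa\nabla^2E(z^\alpha)\dot z^\alpha=-e[J_\alpha^\circ+\theta+\tilde\psi]+\big(O(1/k),\,o(1/L),\,o(1/L)\big).\tag{7.7}$$

On $2B_i$, the function $J_\alpha^\circ$ coincides with $\dot J_\alpha+\Xi_iJ_\alpha$, whose $C^2$ norm near $\mathcal C_\alpha$ is $O(\varepsilon)$. At $\xi_{i+1}$ these two functions differ by $O(k^{-1}|\nabla J_\alpha(\xi_{i+1})|)$. So $[J_\alpha^\circ]=o(1)$ by (7.2). By (7.5) and (7.6), also $[\theta]+[\tilde\psi]=o(1)$.

Apply $H^{-1}$ to (7.7). By (3.2), (3.4) and (4.1), we get $\frac9{10}\|\dot z\|\le o(1)$.

**Step 5: $\dot R\to0$.** Pass to a subsequence with $\dot R\to\dot R_\infty$. Let $\dot w$ be the derivative of $w$ at $R_\infty$ in that direction. The equation for $v$ can be written as the derivative of (4.8):
$$P_0v=-p\sum U_j^{p-1}\dot U_j+\mathcal N^\circ-\Xi\mathcal N,\qquad\mathcal N^\circ=(f'(u)-p)u^\circ+p\sum U_j^{p-1}U_j^\circ .$$

On $B_i$ we have $|\mathcal N^\circ|\le C(1+U_i+U_i^{p-1})$. On $\mathcal O$ we have $|\mathcal N^\circ|\le C(V+|\phi|)(V+|\phi^\circ|)+CV^p$, and $\sup_{\mathcal O}|\phi^\circ|=o(1)$ by Step 3. Hence $\|\mathcal N^\circ\|_1=o(\varepsilon)$. Since $\|\mathcal N\|_1=o(\varepsilon)$ and $\Xi$ is uniformly Lipschitz, $\Xi\mathcal N=o(\varepsilon)$ as a distribution.

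Because $\dot z\to0$, the functions $\varepsilon^{-1}p\sum U_j^{p-1}\dot U_j$ converge to $c_0\sum\dot\sigma_\alpha$ as distributions. Together with $\int vx=0$, this gives $v/\varepsilon\to-\dot w$ as distributions. Also $\|v\|_1\le C\varepsilon$, so interior estimates make the convergence $C^1$ away from the circles.

Linearize (5.2) on the tube about $\mathcal C_\alpha$ in the direction $v$. This gives
$$T(u,v)+\int_{\partial D}(u-f(u))\,v\,X\cdot\mathbf n=0.$$
Divide by $\varepsilon^2$ and pass to the limit. We find $\mathcal T(w,\dot w)=0$ for every $\alpha$ and every Killing field $X$.

By the derivative of (5.6), this says that $\dot R_\infty\in\ker\nabla^2W(R_\infty)$. The orthogonality in (7.1) then forces $\dot R_\infty=0$. Together with Step 4, this contradicts the normalization in (7.1).

So the kernel has dimension at most $\frac{(n+1)(n+2)}2$. It contains the tangent space of the orbit, which has exactly this dimension. Theorem 1 follows. ∎
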